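\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DC}{\mathcal D}
\newcommand{\EC}{\mathcal E}
\newcommand{\OC}{\mathcal O}
\newcommand{\QC}{\mathcal Q}
\newcommand{\UC}{\mathcal U}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}

\title[Sylvester rank functions on skew Laurent polynomial rings]
{A short classification of Sylvester rank functions on skew Laurent polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

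\begin{document}

\begin{abstract}
Jaikin-Zapirain and L\'opez-\'Alvarez classified the Sylvester rank functions on a skew Laurent polynomial ring $\DC[t^{\pm1};\tau]$ over a division ring, and found that they correspond bijectively to those on its center.

We give a short proof of this theorem. Its main step is that Euclidean elimination computes the rank of any matrix, up to an error of at most $1$, from the ranks of central elements. We also shorten their proofs for Dedekind domains and for simple left noetherian rings.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Sylvester rank function on a ring $R$ measures matrices over $R$, or equivalently finitely presented $R$-modules, by real numbers which obey the basic rules of linear algebra. P.~Malcolmson \cite{Mal} used the integer-valued ones to describe homomorphisms to division rings, and A.~Schofield \cite{Sch} used rational-valued ones to describe homomorphisms from algebras to simple artinian rings. Real values appear in the approximation of $L^2$-Betti numbers (see the survey \cite{Jai}), and this leads to the problem of describing the convex set $\PP(R)$ of all Sylvester rank functions on $R$.

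In \cite{JL}, A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez solved this problem for several families of noetherian rings. Their paper culminates in the following result (\cite[Corollary~5.2 and Theorem~5.8]{JL}).

\begin{theo*}[A.~Jaikin-Zapirain, D.~L\'opez-\'Alvarez]
Let $\tau$ be an automorphism of a division ring $\DC$, let $R=\DC[t^{\pm1};\tau]$, and let $\QC$ be the Ore division ring of $R$. The extreme points of $\PP(R)$ are the functions
$$
\dim_0(M)=\dim_{\QC}(\QC\otimes_R M),\qquad
\dim_{\mf,k}(M)=\frac{\dim_{\DC}(M/\mf^kM)}{\dim_{\DC}(R/\mf^k)},
$$
where $\mf$ is a non-zero maximal two-sided ideal and $k\ge1$. Every element of $\PP(R)$ is a countable convex combination of them in exactly one way, and is regular. Restriction to the center is a bijection $\PP(R)\to\PP(Z(R))$.
\end{theo*}

The version of this theorem for $\DC[t]$ answers, for simple artinian coefficient rings, a question on the unique extension of rank functions from the center of a polynomial ring (\cite[Question~8.7]{Jai}).

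The proof in \cite{JL}, the only earlier one that we know, treats different kinds of modules separately. Modules annihilated by a non-zero central element are handled by classifying the rank functions on the quotients of $R$, which involves artinian primary rings, Morita equivalence and direct products. Modules of finite length without central torsion are handled by a lemma of J.~T.~Stafford on Krull dimension. A splitting result joins the two cases, and the bijection with $\PP(Z(R))$ is obtained last.

Here we begin with the center, and none of these steps is needed. We show that for every matrix $A$ over $R$ there are central elements $z_1,\dots,z_r$ such that
$$
0\le \rk(A)-\sum_{j=1}^r\rk(z_j)\le 1\qquad\text{for all }\rk\in\PP(R).
$$
The reason is that $A$ can be diagonalized so that the diagonal entries interlace, in the order of divisibility, with central elements. The errors then telescope. Applying the estimate to the direct sum of $n$ copies of $A$ divides the error by $n$, so a rank function is determined by its restriction to $Z(R)$. What remains is a computation in a commutative principal ideal domain. The argument is the same whether $R$ is simple or not.

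The elimination that we use is classical. It is the one behind the normal form of O.~Teichm\"uller and N.~Jacobson, in which each diagonal entry is a total divisor of the next (\cite{Tei}, \cite[Chapter~3]{Jac}, \cite[Section~8.1]{Coh}), and we carry it out in full. Diagonal reduction appears in \cite{JL} as well, but without total divisibility, and our contribution is the rank estimate which this extra property yields. The passage to large direct sums and the formula for the coefficients in the commutative case are ideas that we take from \cite{JL}, although we assume none of the results of that paper. Among later works, T.~F.~Hung and H.~Li \cite{HL} use the artinian case of \cite{JL} to compute Malcolmson semigroups, and Z.~Liu and T.~Zhang \cite{LZ} prove that $\PP(R)$ is a Choquet simplex whenever it is non-empty, which by itself does not identify the extreme points.

Section~\ref{sect:Sylvester} fixes the notation. The commutative computation is done in Section~\ref{sect:Dedekind}, for all Dedekind domains. Section~\ref{sect:simple}, on which nothing else depends, proves without Krull dimension that a simple left noetherian ring has only one rank function. The theorem above and its version for polynomial rings are proved in Section~\ref{sect:Laurent}.

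\section{Sylvester rank functions and convex combinations}\label{sect:Sylvester}

We collect here the definitions and a few immediate consequences. Rings are unital, modules are left modules, and $A\oplus B$ is the block diagonal matrix with blocks $A$ and $B$.

A \emph{Sylvester matrix rank function} on a ring $R$ is a function $\rk$ from matrices over $R$ to $[0,\infty)$ such that, whenever the sizes fit,
\begin{enumerate}
\item[(SMat1)] $\rk(1)=1$, and zero matrices have rank $0$;
\item[(SMat2)] $\rk(AB)\le\rk(A)$ and $\rk(AB)\le\rk(B)$;
\item[(SMat3)] $\rk(A\oplus B)=\rk(A)+\rk(B)$;
\item[(SMat4)] $\rk\left(\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right)\ge\rk(A)+\rk(B)$.
\end{enumerate}
A matrix with $m$ columns then has rank at most $m$, and zero rows and columns do not affect the rank. Two matrices $A$ and $PAQ$, with $P$ and $Q$ invertible, are called \emph{equivalent}, and they have the same rank.

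A \emph{Sylvester module rank function} on $R$ is a function $\dim$ from finitely presented modules to $[0,\infty)$ such that
\begin{enumerate}
\item[(SMod1)] $\dim(0)=0$ and $\dim(R)=1$;
\item[(SMod2)] $\dim(M\oplus N)=\dim(M)+\dim(N)$;
\item[(SMod3)] $\dim(N)\le\dim(M)\le\dim(L)+\dim(N)$ for every exact sequence $L\to M\to N\to0$.
\end{enumerate}
In particular, a module with $m$ generators has dimension at most $m$. We only use modules over left noetherian rings, where all finitely generated modules are finitely presented. The formula
$$
\rk(A)+\dim(R^m/R^nA)=m,\qquad A\in\Mat_{n\times m}(R),
$$
is a bijection between the two kinds of functions (\cite[Theorem~4]{Mal}, \cite[Theorem~2.4]{Li}). We identify them and write $\PP(R)$ for the resulting set.

A ring homomorphism $\varphi\colon R\to S$ induces a map $\varphi^\sharp\colon\PP(S)\to\PP(R)$, given by $\varphi^\sharp(\rk)(A)=\rk(\varphi(A))$. A rank function on $R$ is \emph{regular} if it lies in the image of $\varphi^\sharp$ for some homomorphism $\varphi$ to a von Neumann regular ring. For example, let $\EC$ be a division ring and $V$ an $(\EC,R)$-bimodule of finite dimension $d>0$ over $\EC$. Then
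\begin{equation}\label{eq:bimodule}
M\longmapsto \tfrac1d\dim_{\EC}(V\otimes_RM)
\end{equation}
is a regular rank function. Indeed, $V\otimes_R(R^m/R^nA)=V^m/V^nA$, so it is induced from the normalized rank on $\End_{\EC}(V)\cong\Mat_d(\EC)$.

By a \emph{convex combination} of a family $(\rk_j)$ in $\PP(R)$ we mean a sum $\sum_jc_j\rk_j$ with $c_j\ge0$ and $\sum_jc_j=1$. The family may be infinite, but only countably many $c_j$ can be non-zero. The axioms pass to such sums, and the maps $\varphi^\sharp$ preserve them. If each $\rk_j$ is induced from a von Neumann regular ring $\UC_j$, then the sum is induced from $\prod_j\UC_j$, so it is regular.

We call $(\rk_j)$ a \emph{convex basis} of $\PP(R)$ if every rank function is a convex combination of the family with unique coefficients. \emph{The members of a convex basis are exactly the extreme points of $\PP(R)$.} Indeed, if $\rk_j=\lambda\rk+(1-\lambda)\rk'$ with $0<\lambda<1$, then comparing coefficients gives $\rk=\rk'=\rk_j$. A function outside the family has some coefficient $0<c_j<1$, and splitting off the term $c_j\rk_j$ shows that it is not extreme.

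The next observation allows us to ignore bounded errors.

\begin{lemm}\label{lemm:bounded}
Two rank functions whose difference is bounded on all matrices, or on all finitely presented modules, are equal.
\end{lemm}

\begin{proof}
Replacing a matrix or a module by the direct sum of $n$ copies of it multiplies the difference by $n$.
\end{proof}

\section{Rank functions on Dedekind domains}\label{sect:Dedekind}

In this section $\OC$ is a Dedekind domain which is not a field, $\QC$ is its field of fractions, and $\ell$ denotes length. For a maximal ideal $\mf$ and $k\ge1$, put
$$
\dim_0(M)=\dim_{\QC}(\QC\otimes_{\OC}M),\qquad
\dim_{\mf,k}(M)=\tfrac1k\,\ell(M/\mf^kM).
$$
These are rank functions, because tensor products are right exact and $\ell(\OC/\mf^k)=k$. For every maximal ideal $\nf$ and $i\ge0$ they satisfy
\begin{equation}\label{eq:values}
\dim_0(\OC/\nf^i)=0,\qquad
\dim_{\mf,k}(\OC/\nf^i)=
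\begin{cases}
\min\{i,k\}/k&\text{if }\nf=\mf,\\
0&\text{if }\nf\ne\mf.
\end{cases}
\end{equation}

We use Steinitz's structure theorem: a finitely generated $\OC$-module has the form $\OC^r\oplus I\oplus T$, where $I$ is an ideal and $T$ is a finite direct sum of modules $\OC/\mf^i$ (\cite[Theorem~6.3.23]{BK}). Recall also that every ideal of $\OC$ can be generated by two elements.

\begin{lemm}\label{lemm:determined}
A rank function on $\OC$ is determined by its values on the modules $\OC/\mf^i$.
\end{lemm}

\begin{proof}
Two rank functions with the same such values agree on $\OC^r\oplus T$, and both take values in $[0,2]$ on $I$. So they differ by at most $2$ on every finitely generated module, and Lemma~\ref{lemm:bounded} applies.
\end{proof}

We can now prove \cite[Theorem~3.5]{JL}. The exact sequence and the coefficients below are those of that paper. Summing by monotone convergence replaces its separate arguments for countability and convergence.

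\begin{theo}\label{theo:Dedekind}
The functions $\dim_0$ and $\dim_{\mf,k}$ form a convex basis of $\PP(\OC)$, and hence are its extreme points. If $\OC$ contains a field, all rank functions on $\OC$ are regular.
\end{theo}

\begin{proof}
Let $\dim\in\PP(\OC)$. By Lemma~\ref{lemm:determined} and \eqref{eq:values}, a convex combination $c_0\dim_0+\sum c_{\mf,k}\dim_{\mf,k}$ equals $\dim$ if and only if
\begin{equation}\label{eq:system}
\dim(\OC/\mf^i)=\sum_{k\ge1}c_{\mf,k}\frac{\min\{i,k\}}{k}
\qquad\text{for all $\mf$ and all $i\ge1$.}
\end{equation}
Fix $\mf$, and put $b_i=\dim(\OC/\mf^i)-\dim(\OC/\mf^{i-1})$ for $i\ge1$. These numbers are non-negative and their sum is at most $1$, so $b_i\to0$. Taking differences, the equations \eqref{eq:system} for $\mf$ become $b_i=\sum_{k\ge i}c_{\mf,k}/k$. They therefore have exactly one solution,
$$
c_{\mf,k}=k(b_k-b_{k+1}).
$$
It remains to see that these numbers are non-negative and have total sum at most $1$, for then $c_0$ must, and can, be taken to be $1-\sum c_{\mf,k}$.

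Choose $\pi\in\mf\setminus\mf^2$, so that $\mf^k=\OC\pi^k+\mf^{k+1}$. The sequence
$$
\OC/\mf^k\xrightarrow{\,x\mapsto(\pi x,x)\,}
\OC/\mf^{k+1}\oplus\OC/\mf^{k-1}
\xrightarrow{\,(y,z)\mapsto y-\pi z\,}\OC/\mf^k\longrightarrow0
$$
is exact: if $y-\pi z\equiv\pi^kw$ modulo $\mf^{k+1}$, then $(y,z)$ is the image of $z+\pi^{k-1}w$. By (SMod2) and (SMod3) we get $b_{k+1}\le b_k$, that is, $c_{\mf,k}\ge0$.

For a finite set $F$ of maximal ideals, \eqref{eq:system} and the Chinese Remainder Theorem give
$$
\sum_{\mf\in F}\sum_{k\ge1}c_{\mf,k}\frac{\min\{i,k\}}{k}
=\dim\Bigl(\OC\Big/\prod_{\mf\in F}\mf^i\Bigr)\le1.
$$
Letting $i\to\infty$ and then taking the supremum over $F$, we obtain $\sum c_{\mf,k}\le1$. This proves the first assertion.

The function $\dim_0$ is of the form \eqref{eq:bimodule}. Suppose that $\OC$ contains a field. By Cohen's theorem, a commutative artinian local ring containing a field has a subfield which maps isomorphically onto its residue field (\cite[Theorem~60]{Mat}). If $K$ is such a subfield of $\OC/\mf^k$, then the length of an $\OC/\mf^k$-module is its $K$-dimension. Thus $\dim_{\mf,k}$ is also of the form \eqref{eq:bimodule}, with $\EC=K$ and $V=\OC/\mf^k$. Convex combinations of regular rank functions are regular, so the proof is complete.
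\end{proof}

\section{Simple left noetherian rings}\label{sect:simple}

Our aim here is a direct proof of \cite[Proposition~4.2]{JL}. Let $R$ be a simple left noetherian ring. By Goldie's theorem, its classical left quotient ring $\QC$ exists and is simple artinian, say of length $s$ as a module over itself. Moreover, $\QC\otimes_R-$ is exact, and $\QC\otimes_RT=0$ if and only if $T$ is \emph{torsion}, meaning that each of its elements is killed by a non-zero-divisor (\cite[Chapters~6 and~10]{GW}). Hence
$$
\dim_0(M)=\tfrac1s\,\ell_{\QC}(\QC\otimes_RM)
$$
is a rank function which is additive on short exact sequences.

The following lemma adapts the construction of cyclic submodules due to D.~Eisenbud and J.~C.~Robson \cite{ER} and to Stafford \cite{Sta}. The rank function itself takes over the role of Krull dimension.

\begin{lemm}\label{lemm:torsion}
Every $\dim\in\PP(R)$ vanishes on finitely generated torsion modules.
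\end{lemm}

\begin{proof}
Let $T$ be a counterexample. Since $T$ is noetherian, we may pass to a quotient and assume that $\dim(T)>0$, while all proper quotients of $T$ have dimension $0$.

We claim that for each $n\ge0$ there is $x\in T^n$ with $\dim(T^n/Rx)=0$. This is trivial for $n=0$. Given such an $x\in T^n$, choose $a\ne0$ in $R$ with $ax=0$. As $R$ is simple, $T$ is faithful, so $ay\ne0$ for some $y\in T$. Since $a(x,y)=(0,ay)$, there is an exact sequence
$$
T/Ray\longrightarrow T^{n+1}/R(x,y)\longrightarrow T^n/Rx\longrightarrow0.
$$
Its outer terms have dimension $0$, hence so does the middle one, and the claim follows. Now (SMod3) gives $n\dim(T)\le\dim(Rx)\le1$ for every $n$, a contradiction.
\end{proof}

\begin{prop}\label{prop:simple}
The only rank function on $R$ is $\dim_0$.
\end{prop}

\begin{proof}
Let $\dim\in\PP(R)$ and let $M$ be finitely generated. The $\QC$-module $\QC\otimes_RM^s$ is free of rank $r=s\dim_0(M)$. Clearing denominators in a basis, we get a map $R^r\to M^s$ with torsion cokernel. By Lemma~\ref{lemm:torsion}, $s\dim(M)\le r$. Thus $\dim\le\dim_0$ on all finitely generated modules. For an exact sequence $0\to N\to R^m\to M\to0$, it follows that
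$$
m\le\dim(N)+\dim(M)\le\dim_0(N)+\dim_0(M)=m,
$$
which forces $\dim(M)=\dim_0(M)$.
\end{proof}

\section{Skew Laurent polynomials and their centers}\label{sect:Laurent}

We turn to the main theorem. Let $\DC$ be a division ring. In this section $R$ is either $\DC[t^{\pm1};\tau]$, where $td=\tau(d)t$ for an automorphism $\tau$ of $\DC$, or the ordinary polynomial ring $\DC[t]$. We write $Z$ for the center of $R$.

The \emph{size} $|a|$ of a non-zero $a\in R$ is, in the Laurent case, the difference between the largest and smallest exponents of $t$ in $a$. In the polynomial case it is the degree of $a$. The ring $R$ is a domain, $|ab|=|a|+|b|$, and $\dim_{\DC}(R/Ra)=|a|$. Long division works on both sides: for $a,e\in R$ with $e\ne0$ we can write
$$
a=qe+r=eq'+r',
$$
where each of $r,r'$ is zero or has size less than $|e|$. In particular $R$ is noetherian, so it has an Ore division ring $\QC$.

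The facts we need about $Z$ are standard, and we include their proof.

\begin{lemm}\label{lemm:center}
The ring $Z$ is a field or a principal ideal domain, and $Zz\mapsto Rz$ is an isomorphism from the ordered set of ideals of $Z$ onto that of two-sided ideals of $R$.
\end{lemm}

\begin{proof}
The center of $\DC[t]$ is $Z(\DC)[t]$. In the Laurent case, an element commutes with $t$ and with $\DC$ if and only if each of its terms does. The non-zero central monomials $dt^n$ form a group, so $K=Z\cap\DC$ is a field and their exponents form a subgroup of $\ZZ$. Hence $Z=K$ or $Z=K[s^{\pm1}]$, where $s$ is a central monomial with least positive exponent.

Let $I$ be a non-zero two-sided ideal of $R$, and let $z$ be a non-zero element of $I$ of least size. By division, $I=Rz$. Multiplying by a unit, we make the lowest term of $z$ equal to $1$ in the Laurent case, and we make $z$ monic in the polynomial case. Let $u\in\DC\setminus\{0\}$ or, in the Laurent case, $u=t$. The normalized term cancels in $uzu^{-1}-z\in I$, so this element is zero by minimality. Therefore $z$ is central.

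Finally, if $z=ay$ with $y,z\in Z$ and $y\ne0$, then $a$ is central because $R$ is a domain. Thus, for central $y$ and $z$, we have $Rz\subseteq Ry$ if and only if $Zz\subseteq Zy$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemm}\label{lemm:key}
For every matrix $A$ over $R$ there are $r\ge0$ and $z_1,\dots,z_r\in Z$ such that
$$
0\le\rk(A)-\sum_{j=1}^r\rk(z_j)\le1\qquad\text{for all }\rk\in\PP(R).
$$
\end{lemm}

\begin{proof}
Let $I(A)$ be the two-sided ideal generated by the entries of $A$. It is unchanged by equivalence, and $I(A)=Rz_0$ for some $z_0\in Z$ by Lemma~\ref{lemm:center}. We prove the inequality with the sharper upper bound $\rk(z_0)$, by induction on the number of rows. If $A$ is zero or empty, take $r=0$.

Otherwise, among all non-zero entries of all matrices equivalent to $A$, choose one of least size and call it $e$. Suppose that a matrix equivalent to $A$ has $e$ in its upper left corner. Then its first row has entries in $eR$ and its first column has entries in $Re$, since otherwise a division, performed as a column or row operation, would leave a smaller non-zero entry. So $A$ is equivalent to $e\oplus B$, where $B$ may be empty.

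Let $b$ be an entry of $B$ and let $a\in R$. Adding $a$ times the row of $b$ to the first row of $e\oplus B$ keeps $e$ in the corner and puts $ab$ in the first row. Hence $ab\in eR$, and it follows that $I(B)\subseteq eR$. Write $I(B)=Rz_1$ with $z_1\in Z$. Since $z_1\in eR$ and $e\in Rz_0$, every rank function satisfies $\rk(z_1)\le\rk(e)\le\rk(z_0)$, that is,
$$
0\le\rk(e)-\rk(z_1)\le\rk(z_0)-\rk(z_1).
$$
By induction there are $z_2,\dots,z_r\in Z$, independent of $\rk$, with
$$
0\le\rk(B)-\sum_{j=2}^r\rk(z_j)\le\rk(z_1).
$$
As $\rk(A)=\rk(e)+\rk(B)$, the sum of these two inequalities is the desired one.
\end{proof}

For a non-zero maximal two-sided ideal $\mf$ of $R$ and $k\ge1$, set
$$
\dim_0(M)=\dim_{\QC}(\QC\otimes_RM),\qquad
\dim_{\mf,k}(M)=\frac{\dim_{\DC}(M/\mf^kM)}{\dim_{\DC}(R/\mf^k)}.
$$
These are the regular rank functions \eqref{eq:bimodule} attached to the $(\QC,R)$-bimodule $\QC$ and to the $(\DC,R)$-bimodule $R/\mf^k$.

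\begin{theo}\label{theo:Laurent}
The inclusion $\iota\colon Z\to R$ induces a bijection $\iota^\sharp\colon\PP(R)\to\PP(Z)$. The functions $\dim_0$ and $\dim_{\mf,k}$ form a convex basis of $\PP(R)$, and hence are its extreme points. All rank functions on $R$ are regular.
\end{theo}

\begin{proof}
By Lemma~\ref{lemm:key}, two rank functions which agree on $Z$ differ by at most $1$ on every matrix. So $\iota^\sharp$ is injective by Lemma~\ref{lemm:bounded}.

If $Z$ is a field, then $\PP(Z)$ is a single point, so $\PP(R)=\{\dim_0\}$. In this case $R$ is simple by Lemma~\ref{lemm:center}, and there is nothing more to prove.

Otherwise $Z$ is a principal ideal domain to which Theorem~\ref{theo:Dedekind} applies, and the maximal two-sided ideals $Rp$ of $R$ correspond to the maximal ideals $Zp$ of $Z$. Let $p,q$ be prime elements of $Z$. The ideal $Rq^i+Rp^k$ is $Rp^{\min\{i,k\}}$ if $Zq=Zp$, and is $R$ otherwise. Since $\dim_{\DC}(R/Rp^j)=j|p|$, we obtain
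$$
\dim_0(R/Rq^i)=0,\qquad
\dim_{Rp,k}(R/Rq^i)=
\begin{cases}
\min\{i,k\}/k&\text{if }Zq=Zp,\\
0&\text{if }Zq\ne Zp.
\end{cases}
$$
For any rank function on $R$, its value on $R/Rq^i$ and the value of its restriction on $Z/Zq^i$ both equal $1-\rk(q^i)$. Comparing with \eqref{eq:values} and using Lemma~\ref{lemm:determined}, we see that $\iota^\sharp$ sends $\dim_0$ to $\dim_0$ and $\dim_{Rp,k}$ to $\dim_{Zp,k}$.

Thus $\iota^\sharp$ is injective, preserves convex combinations, and maps our family bijectively onto a convex basis of $\PP(Z)$. Hence $\iota^\sharp$ is surjective and our family is a convex basis of $\PP(R)$. Its members are regular, and therefore so is every rank function on $R$.
\end{proof}

\begin{rem*}
If $dt^n$ is a non-zero central monomial, then $\tau^n$ is inner. So when no positive power of $\tau$ is inner, $Z$ is a field and $\PP(R)=\{\dim_0\}$. When $Z$ is not a field, the proof of Theorem~\ref{theo:Dedekind} shows that the coefficient of $\dim_{Rp,k}$ in a rank function $\rk$ is $k\bigl(\rk(p^{k-1})-2\rk(p^k)+\rk(p^{k+1})\bigr)$.
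\end{rem*}

We close by recovering \cite[Proposition~5.9]{JL}.

\begin{coro}
If $S$ is a simple artinian ring, then every rank function on $Z(S)[t]$ has exactly one extension to $S[t]$.
\end{coro}

\begin{proof}
Write $S=\Mat_n(\DC)$ and $R=\DC[t]$. Then $S[t]=\Mat_n(R)$, and $Z(S)[t]$ is the image of $Z$ under the diagonal embedding $\delta\colon R\to\Mat_n(R)$. By Theorem~\ref{theo:Laurent}, it suffices to check the well-known fact that $\delta^\sharp$ is bijective.

For a matrix $B$ over $\Mat_n(R)$, let $\widetilde B$ be the underlying matrix over $R$. Each $\rk\in\PP(R)$ extends along $\delta$ to the rank function $B\mapsto\frac1n\rk(\widetilde B)$. Conversely, the matrices over $R$ underlying $\delta(\widetilde B)$ and $B^{\oplus n}$ differ by permutations of rows and columns, so $\delta(\widetilde B)$ and $B^{\oplus n}$ are equivalent over $\Mat_n(R)$. Any extension $\rk'$ of $\rk$ therefore satisfies $n\rk'(B)=\rk'(\delta(\widetilde B))=\rk(\widetilde B)$.
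\end{proof}

\end{document}
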